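\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}

\title{The shape of the elephant random walk in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit law of the superdiffusive elephant random walk on the line has at
most two modes, and it need not be log-concave even when the first step is
given. We prove shape theorems in every dimension and for every step law
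with finite support. For every memory $a\in(1/2,1)$, the limit of the walk on
$\Z^d$ is log-concave given its first $m$ steps, provided these steps include
all $2d$ directions or $m\ge 2da/(1-a)$. The first condition is necessary for
log-concavity at all memories, and the second is asymptotically sharp. With no
conditioning, the density has exactly one critical point when $a$ is near
$1/2$. When $a$ is near one, it has a mode near each step value and another
near each crossing of two segments between step values. Hence the walk on
$\Z^d$ with $d\ge2$ has at least $2d+1$ modes, one of them at the origin, and
$k$ step values in the plane can give $k+\binom k4$ modes. The main proof puts
gamma weights on the underlying urn and applies Pr\'ekopa's theorem in
logarithmic coordinates.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{quote}\small\itshape
Though each was partly in the right,\\
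And all were in the wrong!
\hfill\textup{(J.~G.~Saxe, The Blind Men and the Elephant)}
\end{quote}

An elephant random walk with strong memory has a random limit that is not
Gaussian. What does the density of this limit look like? On the line much is
known. Given the first step, Gu\'erin, Laulin, Raschel, and Simon proved that
it has one peak, and they expected it to be log-concave for every
memory~\cite{glrs}. Trinas and Valle showed that log-concavity fails when the
memory is strong~\cite{tv}. With a random first step, Pemmasani proved that
there are at most two peaks and determined when there are two~\cite{pem}. The
two results on peaks come from the signs of differences along the line.
This tool is lost in higher dimensions, which~\cite[Section~5]{pem} leaves as
an open problem. We show that log-concavity returns, in every dimension and
for every memory, after an explicit number of steps. We use this to prove
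that there is one peak near the critical memory. We also show that in
dimension two and higher there can be many more peaks than step values.

Let $A\subset\R^d$ be a finite set that is not contained in an affine
hyperplane, and let $\mu$ be a probability law with support $A$ and mean zero.
Fix a memory $a\in(1/2,1)$ and put $\eps=1-a$. Given $X_1,\dots,X_n$, the
step $X_{n+1}$ is, with probability $a$, a copy of one of these steps chosen
uniformly. With probability $\eps$ it is a fresh sample from $\mu$. Put
$S_n=X_1+\dots+X_n$. This is the step-reinforced random walk~\cite{bertoin}.
When $\mu$ is uniform on $\{\pm e_1,\dots,\pm e_d\}$ it is the \emph{elephant
walk on $\Z^d$}~\cite{st,bl}, whose usual parameter $p$ satisfies
$a=(2dp-1)/(2d-1)$. When $A$ has two points it is the centered
Drezner--Farnum model~\cite{df}.

The steps are bounded, $\E[S_{n+1}\mid X_1,\dots,X_n]=(1+a/n)S_n$, and
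$\sum n^{-2a}<\infty$. So a multiple of $S_n$ is an $L^2$-bounded martingale,
and $S_n/n^a$ converges almost surely and in $L^2$ to a limit $L$. A
\emph{history} is a list $y=(y_1,\dots,y_m)\in A^m$ with $m\ge1$. Let $h_{a,y}$
be the density of $L$ when the first $m$ steps are $y$. It exists and is smooth
(Lemma~\ref{lem:density}). If $X_1$ has law $q$ on $A$, the density of $L$ is
\[
 g_{a,q}=\sum_{v\in A}q(v)\,h_{a,v}.
\]
We write $K$ for the convex hull of $A$ and $\cV$ for its set of vertices, and
we put $\mu_*=\min_{v\in\cV}\mu(v)$.

\subsection{Log-concavity and the number of modes}\label{sec:results}

\begin{theorem}[log-concavity]\label{thm:lc}
Let $y$ be a history of length $m$.
\begin{enumerate}[(a)]
\item The density $h_{a,y}$ is log-concave on $\R^d$ if each vertex $v\in\cV$
either occurs in $y$ or satisfies $(1-a)m\mu(v)\ge a$.
\item It is log-concave for all $a\in(1/2,1)$ if and only if every vertex
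occurs in $y$.
\item Let $m(a)$ be the least integer such that every history of length at
least $m(a)$ gives a log-concave density. Then
\[
 m(a)\le\Bigl\lceil\frac{a}{(1-a)\mu_*}\Bigr\rceil,\qquad
 \lim_{a\uparrow1}\,(1-a)\mu_*\,m(a)=1.
\]
\end{enumerate}
\end{theorem}

For the elephant walk on $\Z^d$ we have $\mu_*=1/(2d)$. So its limit is
log-concave given any first $\lceil 2da/(1-a)\rceil$ steps. Part~(a) extends
to step laws of infinite support (Corollary~\ref{cor:general}) and to large
P\'olya urns (Corollary~\ref{cor:urn}). It also shows that $g_{a,q}$ is always
a finite mixture of log-concave densities, and the next theorem rests on this.

\begin{theorem}[one mode]\label{thm:one}
There is $a_0>1/2$, depending only on $\mu$, such that for every
$a\in(1/2,a_0)$ and every $q$ the density $g_{a,q}$ has exactly one critical
point in $\R^d$.
\end{theorem}

A point $z\notin A$ is a \emph{crossing} if it lies on two non-parallel
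segments whose endpoints are in $A$. There are finitely many crossings, and
there are none when $d=1$.

\begin{theorem}[modes at crossings]\label{thm:many}
Suppose $q(v)>0$ for all $v\in A$, and let $\delta>0$. For all $a$ close
enough to one, $g_{a,q}$ has a local maximum within distance $\delta$ of each
point of $A$ and of each crossing.

For the elephant walk on $\Z^d$ with $d\ge2$, a uniform first step, and $a$
close to one, there are thus at least $2d+1$ local maxima. One is the origin,
where the Hessian is negative definite.
\end{theorem}

On the line the origin is a local minimum of the symmetric density for all
$a>a_*\approx0.6688$~\cite{pem}. So the transition found there does not keep
its form in any higher dimension. On the triangular lattice, whose six steps
have $13$ crossings, strong memory gives at least $19$ modes. If $A$ is the
vertex set of a convex $k$-gon in which no three diagonals meet at an interior
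point, it gives at least $k+\binom k4$ modes.

Theorems~\ref{thm:one} and~\ref{thm:many} show that the number of modes
changes with the memory in every dimension. They do not give a full phase
diagram. We prove no upper bound on the number of modes for $a\ge a_0$
(Section~\ref{sec:open}). No proof uses a computer.

\subsection{From gamma weights to the limiting shape}\label{sec:architecture}

\emph{Gamma weights.} The walk is an urn with one color for each point of
$A$. We replace the amount $u$ of each color by a gamma variable of shape $u$.
The added noise has order $\sqrt n$, so it vanishes on the scale $n^a$. After
this change, one draw multiplies the density by the total mass and then adds
independent gamma variables of small shape. The sum over the color of the draw
has disappeared, and the density at any time is a single integral.

\emph{Logarithmic coordinates.} A gamma density of shape less than one is
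log-convex, so Pr\'ekopa's theorem does not apply to this integral as it
stands. The logarithm of a gamma variable is log-concave for every shape, but
in these coordinates the linear constraints become curved. One unit of weight
at each vertex of $K$ repairs this. These units contribute a function that
increases in the direction of every step, and so the curvature has the right
sign.

\emph{A chain of contractions.} With uniform Dirichlet weights on the steps,
copying a step does not change the law of the weighted mean. A fresh step
contracts the mean toward a random point of $A$. This gives a Markov chain in
$K$ with the same limit law as the walk, and it is our tool for both ends of
the range of memories.

\emph{Crossings.} For small $\eps$, one early contraction moves the chain
along a segment between two points of $A$. The later ones add noise of size
$\eps$. So the density has a ridge of width $\eps$ and height of order
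$\eps^{2-d}$ along each segment. Where two ridges cross, their heights add.

\emph{Where the steps are proved.} Section~\ref{sec:finite} proves
Theorem~\ref{thm:lc}(a). Section~\ref{sec:chain} builds the chain, and
Section~\ref{sec:half} proves Theorem~\ref{thm:one}. Section~\ref{sec:sharp}
proves the rest of Theorem~\ref{thm:lc}, and Section~\ref{sec:cross} proves
Theorem~\ref{thm:many}. The Fourier estimates are in
Appendix~\ref{app:fourier}.

\subsection{Prior work}\label{sec:prior}

The walk on $\Z^d$ and its limit are due to Bercu and Laulin~\cite{bl}.
Gu\'erin, Laulin, and Raschel~\cite{glr} obtained smooth densities from
fixed-point equations, and Qin~\cite{qin} studied recurrence. We know of no
earlier theorem on modes or log-concavity of the limit for $d\ge2$. For the
walk on $\Z$ given one step, log-concavity holds when
$a\le(\sqrt5-1)/2$~\cite{glrs} and fails when $a\ge0.918$~\cite{tv}. The
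closest result to Theorem~\ref{thm:lc}(a) is~\cite[Lemma~A.3]{pem}, which is
the case of the walk on $\Z$ with history $(+1,-1)$. It is proved there by the
induction of~\cite{glrs}, and our proof is different. For the limits of large
urns see~\cite{janson,cps,cmp}.

Several ingredients are classical. The identity that absorbs a draw into gamma
weights is the conjugacy behind the Blackwell--MacQueen urn~\cite{bm}. The
contraction step is that of the Feigin--Tweedie chain~\cite{ft} and of
stick-breaking~\cite{seth}, here with a parameter that grows in time. Related
products of beta variables describe the percolation clusters of the memory
tree~\cite{bb,glr}. Logarithmic coordinates are a standard way to apply
Pr\'ekopa's theorem, as in~\cite{cfm}. Am\'endola, Engstr\"om, and
Haase~\cite{aeh} built Gaussian mixtures with many modes by making thin
components cross. Theorem~\ref{thm:many} shows that the elephant walk produces
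this picture by itself.

\section{Log-concavity at finite time}\label{sec:finite}

This section proves a statement about urns that holds at every time and for
every memory. Theorem~\ref{thm:lc}(a) and two corollaries follow by taking
limits.

We use the following facts~\cite{prekopa,borell,dj}. If $F(x,z)$ is
log-concave, then so is $\int F(x,z)\,dz$ (Pr\'ekopa's theorem). A law is
called log-concave if it has a log-concave density on the affine hull of its
support. Affine images and weak limits of log-concave laws are log-concave. A
log-concave law on the line has a log-concave tail function.

For $u\in[0,\infty)^A$ put $|u|=\sum_vu(v)$, and let $\gamma_u$ be the law of
a vector $(G_v)_{v\in A}$ of independent gamma variables with shapes $u(v)$
and rate one. A variable of shape zero is zero. Let $e_v$ be the unit vector
of the color $v$, and put
\[
 \hat v=(1,v)\in\R^{1+d},\qquad \pi(g)=\sum_{v\in A}g_v\hat v .
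\]
We write $x_0$ for the first coordinate of $x\in\R^{1+d}$.

\begin{proposition}[log-concavity with gamma weights]\label{prop:finite}
Let $\beta,u_0\in[0,\infty)^A$, with $u_0(v)\ge1$ for every $v\in\cV$. Given
$u_0,\dots,u_n$, draw a color $v$ with probability $u_n(v)/|u_n|$ and put
$u_{n+1}=u_n+e_v+\beta$. Given $u_n$, let $G$ have law $\gamma_{u_n}$. Then
for every $n$ the unconditional law of $\pi(G)$ is log-concave.
\end{proposition}

\begin{proof}
We first find a recursion for the law of $G$. Then we separate one unit of
weight at each vertex, write the density as an integral, and check that the
integrand is log-concave.

\emph{The recursion.} Let $\lambda_n=\E\gamma_{u_n}$ be the law of $G$. Gamma
laws satisfy
\[
 \gamma_u*\gamma_{u'}=\gamma_{u+u'},\qquad
 g_v\,\gamma_u(dg)=u(v)\,\gamma_{u+e_v}(dg).
\]
The total $|u_n|$ is not random. Hence
\[
 \lambda_{n+1}
 =\E\sum_v\frac{u_n(v)}{|u_n|}\,\gamma_{u_n+e_v}*\gamma_\beta
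 =\frac1{|u_n|}\bigl(|g|\,\lambda_n(dg)\bigr)*\gamma_\beta .
\]
Take independent vectors $J,H^{(-1)},H^{(0)},\dots,H^{(n-1)}$, where $J$ has
law $\gamma_{1_\cV}$, the vector $H^{(-1)}$ has law $\gamma_{u_0-1_\cV}$, and
the others have law $\gamma_\beta$. By iteration, $\lambda_n$ is the law of
the sum of all these vectors under the weight
\begin{equation}\label{eq:weight}
 \prod_{k=0}^{n-1}\frac{|J+H^{(-1)}+\dots+H^{(k-1)}|}{|u_k|}.
\end{equation}

\emph{The vertices.} The coordinates $J_v$, $v\in\cV$, are standard
exponential variables, and the vectors $\hat v$, $v\in\cV$, span $\R^{1+d}$.
So $\pi(J)$ has density $e^{-x_0}M(x)$. Here $M(x)$ is a constant times the
volume, in dimension $|\cV|-d-1$, of the fiber
$\{g\in[0,\infty)^{\cV}:\pi(g)=x\}$. By Pr\'ekopa's theorem $M$ is log-concave.
Let $\mathcal C$ be the cone generated by the $\hat v$ with $v\in\cV$. It
contains $\hat v$ for every $v\in A$. If $w=\pi(g')$ with
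$g'\in[0,\infty)^\cV$, translation by $g'$ maps the fiber over $x$ into the
fiber over $x+w$. Therefore
\begin{equation}\label{eq:monotone}
 M(x+w)\ge M(x)\qquad(w\in\mathcal C).
\end{equation}

\emph{The integral.} List the coordinates of $H^{(-1)},\dots,H^{(n-1)}$ that
have positive shape, and write the $i$th as $e^{z_i}$. Let $s_i$ be its shape,
$v_i$ its color, and $k_i$ the index of the vector that contains it. The
variable $z_i$ has density proportional to $\exp(s_iz_i-e^{z_i})$. If the
image under $\pi$ of the whole sum is $x$, then
$\pi(J)=x-\sum_ie^{z_i}\hat v_i$, and the numerator of the $k$th factor
in~\eqref{eq:weight} is $x_0-\sum_{i:k_i\ge k}e^{z_i}$. The factors
$\exp(-e^{z_i})$ combine with the exponential factor in the density of
$\pi(J)$ to give $e^{-x_0}$. So the density of $\pi(G)$ is a constant times
\begin{equation}\label{eq:integral}
 e^{-x_0}\int M\Bigl(x-\sum_ie^{z_i}\hat v_i\Bigr)
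 \prod_{k=0}^{n-1}\Bigl(x_0-\sum_{i:\,k_i\ge k}e^{z_i}\Bigr)_{\!+}
 \exp\Bigl(\sum_is_iz_i\Bigr)\,dz .
\end{equation}

\emph{Log-concavity.} The last factor is log-affine, whatever the shapes are.
Each factor in the product is the positive part of a concave function of
$(x,z)$, so it is log-concave. For the first factor put
$\Psi(x,z)=x-\sum_ie^{z_i}\hat v_i$, and let $\omega,\omega'$ be two values of
$(x,z)$ and $t\in[0,1]$. Convexity of the exponential gives
\[
 \Psi\bigl(t\omega+(1-t)\omega'\bigr)-t\Psi(\omega)-(1-t)\Psi(\omega')
 \in\mathcal C .
\]
By~\eqref{eq:monotone} and the log-concavity of $M$,
\[
 M\bigl(\Psi(t\omega+(1-t)\omega')\bigr)
 \ge M\bigl(t\Psi(\omega)+(1-t)\Psi(\omega')\bigr)
 \ge M(\Psi(\omega))^tM(\Psi(\omega'))^{1-t}.
\]
Thus the integrand in~\eqref{eq:integral} is log-concave in $(x,z)$, and
Pr\'ekopa's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}(a)]
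For $n\ge m$ put
\[
 u_n(v)=\#\{i\le n:X_i=v\}+\frac\eps a\,n\mu(v).
\]
Then $|u_n|=n/a$, and $X_{n+1}=v$ with conditional probability $u_n(v)/|u_n|$.
So $(u_n)_{n\ge m}$ is the urn of Proposition~\ref{prop:finite} with
$\beta=(\eps/a)\mu$. The hypothesis says that $u_m(v)\ge1$ on $\cV$. Hence
$\sum_vG_vv$ has a log-concave law at each time $n$. Given the walk, its mean
is $\sum_vu_n(v)v=S_n$ and its variance is $O(n)$. Since $a>1/2$, we get
$n^{-a}\sum_vG_vv\to L$ in law. So the law of $L$ is log-concave. Its density
is continuous by Lemma~\ref{lem:density}, and is therefore log-concave.
\end{proof}

\begin{corollary}[general step laws]\label{cor:general}
Let $\mu$ be any law of mean zero on $\R^d$, and start the walk with steps
$y_1,\dots,y_m\in\R^d$ whose convex hull contains the support of $\mu$. Then
the law of $L$ is log-concave for every $a\in(1/2,1)$.
\end{corollary}

\begin{proof}
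We may work in the affine hull of the $y_i$, which contains the origin.
Replace each fresh step $\xi$ by its conditional mean $\xi'$ given a finite
partition, and keep the same copying choices. The proof above applies to the
new walk $S'$. Here $A$ consists of the $y_i$ and the values of $\xi'$, and
the proposition allows $\beta$ to vanish at some points of $A$. The difference
of the two walks satisfies
\[
 \E|S_{n+1}-S'_{n+1}|^2\le(1+2a/n)\,\E|S_n-S'_n|^2+\E|\xi-\xi'|^2,
\]
and it is zero at time $m$. So the limits satisfy
$\E|L-L'|^2\le C_a\E|\xi-\xi'|^2$, which tends to zero as the partition is
refined.
\end{proof}

\begin{corollary}[large urns]\label{cor:urn}
Consider an urn with $k\ge2$ colors and composition $N_n$. Each draw adds $s$
balls of the color drawn and a fixed vector $b\in(0,\infty)^k$, where $|b|<s$.
Put $a=s/(s+|b|)$. If $N_0$ has at least $s$ balls of each color, then the
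limit of $n^{-a}(N_n-|N_n|b/|b|)$ has a log-concave law.
\end{corollary}

\begin{proof}
The limit exists by the same martingale argument as for the walk
(see also~\cite{janson}). Apply Proposition~\ref{prop:finite} with
$u_n=N_n/s$ and $\beta=b/s$, taking for $A$ the points $e_v-b/|b|$ of the
hyperplane with coordinate sum zero. Then $\sum_vu_n(v)v$ is
$(N_n-|N_n|b/|b|)/s$, and the gamma noise is again of order $\sqrt n$.
\end{proof}

Every large balanced two-color urn with positive replacement entries has this
form, with $s$ its second eigenvalue.

\section{The shape of the limit density}\label{sec:limit}

The first part of this section replaces the walk by a Markov chain. The second
treats $a$ near $1/2$, and the last two treat $a$ near one. The constants $c$
and $C$ are positive, may change from line to line, and never depend on $a$.

\subsection{A chain with the same limit}\label{sec:chain}

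For $k\ge1$ let $I_k,B_k,\xi_k$ be independent. The variable $I_k$ is one with
probability $\eps$ and zero otherwise, $B_k$ has density $k(1-b)^{k-1}$ on
$[0,1]$, and $\xi_k$ has law $\mu$. Define a chain in $K$ by
\begin{equation}\label{eq:chain}
 R_{k+1}=(1-I_kB_k)R_k+I_kB_k\xi_k .
\end{equation}
We call $k$ a \emph{contraction time} if $I_k=1$. Put
$\kappa_k=\Gamma(k+1)/\Gamma(k+a)$. Then $\kappa_{k+1}/\kappa_k=(k+1)/(k+a)$,
and Gautschi's inequality gives $k^\eps\le\kappa_k\le(k+1)^\eps$. Since
$\E B_k=1/(k+1)$, the sequence $\kappa_kR_k$ is a martingale, with increments
\begin{equation}\label{eq:increment}
 \Delta_k=\kappa_{k+1}\Bigl(I_kB_k(\xi_k-R_k)+\frac{\eps R_k}{k+1}\Bigr).
\end{equation}
The chain is bounded and $\|B_k\|_p\le C_p/k$. So
$\E|\Delta_k|^p\le C_p\,\eps k^{-ap}$ for $p\ge2$, and the martingale
converges. Let $L_m(r)$ be its limit when the chain starts from $R_m=r\in K$.
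By orthogonality of the increments and Burkholder's inequality,
\begin{equation}\label{eq:moments}
 \E|L_m(r)-\kappa_mr|^2\le\frac{C\eps\,m^{1-2a}}{2a-1},\qquad
 \|L_m(r)-\kappa_mr\|_p\le\frac{C_p\,m^{1/2-a}}{\sqrt{2a-1}} .
\end{equation}
The map $r\mapsto L_m(r)$ is affine. We write
\begin{equation}\label{eq:affine}
 L_m(r)=W_mr+U_m,\qquad
 W_m=\kappa_m\prod_{k\ge m}\frac{k+1}{k+a}\,(1-I_kB_k).
\end{equation}
The factors in this product are independent and uniformly bounded. They have
mean one, and the $k$th is within $C_p/k$ of one in $L^p$. So its $p$th moment
is at most $1+C_pk^{-2}$, and the partial products are bounded in $L^p$.
Burkholder's inequality gives $\|W_m/\kappa_m-1\|_p\le C_pm^{-1/2}$. By
Markov's inequality and a union bound, for every $p$,
\begin{equation}\label{eq:W}
 \Prob(W_k<\kappa_k/2\text{ for some }k\ge m)\le C_p\,m^{-p}.
\end{equation}

\begin{lemma}[the chain and the walk]\label{lem:chain}
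Given a history $y$ of length $m$, the limit $L$ has the law of
$L_m(\sum_iD_iy_i)$, where $(D_1,\dots,D_m)$ is uniform on the simplex and
independent of the chain.
\end{lemma}

\begin{proof}
For $n\ge m$ put $\widetilde R_n=\sum_{i\le n}D_{n,i}X_i$, with weights that
are uniform on the simplex and independent of the walk. Suppose that $X_{n+1}$
is a copy of $X_i$. Merging the weights of these two steps gives Dirichlet
weights with parameter $2$ at $i$ and $1$ elsewhere. The average over $i$ of
these Dirichlet laws is the uniform law. So given that step $n+1$ is a copy,
$\widetilde R_{n+1}$ has the law of $\widetilde R_n$. Given that it is fresh,
$\widetilde R_{n+1}$ has the law of $(1-B_n)\widetilde R_n+B_n\xi_n$, because
the last weight has the law of $B_n$ and is independent of the ratios of the
others. By induction $\widetilde R_n$ and $R_n$ have the same law. Given the
walk, $\widetilde R_n$ has mean $S_n/n$ and variance $O(1/n)$. Since
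$\kappa_n\sim n^\eps$ and $\eps<1/2$, we have $\kappa_n\widetilde R_n\to L$ in
probability.
\end{proof}

Put $\sigma=(2a-1)^{-1/2}$. The next lemma is proved in
Appendix~\ref{app:fourier}.

\begin{lemma}[regularity]\label{lem:density}
Given a history of length $m$, for every $p$,
\[
 \bigl|\E e^{is\cdot L/\sigma}\bigr|\le e^{-c\eps|s|}+C_p|s|^{-p}
 \qquad(|s|\ge m).
\]
In particular $L$ has a smooth density that vanishes at infinity. The support
of $L$ is $\R^d$.
\end{lemma}

\subsection{One mode near the critical memory}\label{sec:half}

A central limit theorem controls the density on a ball of radius $\sigma$. It
says nothing about small bumps in the tails, and we exclude those by
log-concavity.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Put $m=\lceil2/\mu_*\rceil$ and let $a\le2/3$. By Theorem~\ref{thm:lc}(a),
each of the finitely many densities
\[
 H_{a,y}(x)=\sigma^dh_{a,y}(\sigma x),\qquad y\in A^m,
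\]
is log-concave. Each has full support, so each is positive everywhere. The
rescaled density $\sigma^dg_{a,q}(\sigma x)$ is a convex combination of them.

\emph{The Gaussian limit.} Fix $y$, start the chain as in
Lemma~\ref{lem:chain}, and let $a\downarrow1/2$. Let $Q$ be the covariance
matrix of $\mu$, which is invertible. By~\eqref{eq:increment}, the conditional
covariance of $\Delta_k$ is
\[
 \kappa_{k+1}^2\Bigl(\frac{2\eps\,(Q+R_kR_k^{\mathsf T})}{(k+1)(k+2)}
 -\frac{\eps^2R_kR_k^{\mathsf T}}{(k+1)^2}\Bigr).
\]
We have $\E|\kappa_kR_k|^2\le C+C\sum_{l<k}l^{-2a}\le C(1+\log k)$. So the
terms that contain $R_k$ have a sum that is bounded in $L^1$. The other terms
sum to $(\sigma^2+O(1))Q$, since $2\eps=1-\sigma^{-2}$ and
$\kappa_{k+1}^2/((k+1)(k+2))=k^{-2a}(1+O(1/k))$. Also
$\sum_k\E|\Delta_k|^4\le C$, and $\sigma\to\infty$. By the martingale central
limit theorem~\cite[Chapter~3]{hh}, $L/\sigma$ converges in law to a centered
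Gaussian with covariance $Q$. Call its density $\varphi$. Since $\eps\ge1/3$,
the bound of Lemma~\ref{lem:density} is uniform. By Fourier inversion and
dominated convergence, $H_{a,y}$ and its first two derivatives converge
uniformly on $\R^d$ to those of $\varphi$.

\emph{Outside the unit ball.} We have
$\sup_{|x|\ge1}\varphi(x)<\varphi(0)$. So for $a$ near $1/2$ we have
$H_{a,y}(x)<H_{a,y}(0)$ for all $y$ and all $|x|\ge1$. Concavity of
$t\mapsto\log H_{a,y}(tx)$ gives
\[
 x\cdot\nabla\log H_{a,y}(x)\le\log H_{a,y}(x)-\log H_{a,y}(0)<0 .
\]
Hence no convex combination of the $H_{a,y}$ has a critical point with
$|x|\ge1$.

\emph{Inside the unit ball.} The Hessian of $\log\varphi$ is $-Q^{-1}$. So for
$a$ near $1/2$ the logarithm of every convex combination is strictly concave
on the unit ball, and it has at most one critical point there. The global
maximum is a critical point, so there is exactly one.
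\end{proof}

\subsection{Memory near one and the sharpness of log-concavity}\label{sec:sharp}

We first identify the noise that the late contractions add. For $z\in K$ put
$z_\eps=(1+\eps\log(1/\eps))z$.

\begin{lemma}[the late noise]\label{lem:noise}
Let $z\in K$. Let $\eps\downarrow0$, and let $m$ depend on $\eps$ so that
$\eps m\to\theta\in[0,\infty)$. Then
\[
 \frac{L_m(z)-z_\eps}{\eps}\longrightarrow\Xi=\sum_{v\in A}Y_v\,(v-z)
\]
in law, where the $Y_v$ are independent. If $\theta>0$, then
$\E e^{sY_v}=(\theta-s)^{-\mu(v)s}$ for $s<\theta$. If $\theta=0$, then $Y_v$
is a stable variable of index one with L\'evy measure $\mu(v)u^{-2}\,du$ on
$(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $T>\theta$ and put $n=\lfloor T/\eps\rfloor$. For the contraction times
$k\in[m,n)$, the points $(\eps k,kB_k,\xi_k)$ converge in law to the points
with $t_i<T$ of a Poisson process $(t_i,E_i,v_i)$ on
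$(\theta,\infty)\times(0,\infty)\times A$ with intensity
$dt\,e^{-u}du\,\mu(dv)$. In probability there are $O(1)$ such times, and
$B_k=O(\eps)$ at each of them. By~\eqref{eq:chain},
\[
 \frac{R_n-z}\eps\longrightarrow\sum_{t_i<T}\frac{E_i}{t_i}(v_i-z).
\]
Also $\kappa_n=1+\eps\log(T/\eps)+o(\eps)$ and $z=-\sum_v\mu(v)(v-z)$. Hence
\[
 \frac{\kappa_nR_n-z_\eps}\eps\longrightarrow\sum_vY_v^T(v-z),\qquad
 Y_v^T=\sum_{t_i<T,\ v_i=v}\frac{E_i}{t_i}-\mu(v)\log T .
\]
We have $L_m(z)=L_n(R_n)$. By~\eqref{eq:moments}, the second moment of
$(L_n(R_n)-\kappa_nR_n)/\eps$ is at most $C/T+o(1)$. For $T\ge\theta+1$ the
increments of $Y_v^T$ are independent and centered, with finite total
variance. So $Y_v^T$ has a limit $Y_v$ as $T\to\infty$, and the convergence
follows. For $\theta>0$ and $s<\theta$,
\[
 \log\E e^{sY_v}
 =\mu(v)\lim_{T\to\infty}\Bigl(\int_\theta^T\frac{s}{t-s}\,dt-s\log T\Bigr)
 =-\mu(v)s\log(\theta-s).
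\]
For $\theta=0$ the terms $E_i/t_i$ with $v_i=v$ have intensity
$\mu(v)\int_0^\infty te^{-ut}\,dt=\mu(v)u^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}(b)]
Part~(a) gives one direction. Suppose that a vertex $v$ does not occur in $y$.
Choose a linear form $\ell$ such that $t_1=\max_i\ell(y_i)<\ell(v)$, and write
$\ell(v)=t_1+4\eta$. Put $t_0=\min_i\ell(y_i)-1$ and
$F(t)=\Prob(\ell(L)>t)$. Let $\eps\downarrow0$ with $y$ fixed, so that
$\kappa_m$ and $\kappa_{m+1}$ tend to one. By Lemma~\ref{lem:chain},
\eqref{eq:moments}, and Chebyshev's inequality,
\[
 F(t_0)\ge\tfrac12,\qquad F(t_1+\eta)\le C\eps .
\]
With probability at least $c\eps$ we have $I_m=1$ and $\xi_m=v$, with $B_m$ so
close to one that $\ell(R_{m+1})\ge t_1+3\eta$. Chebyshev's inequality from
time $m+1$ then gives $F(t_1+2\eta)\ge c\eps$. Write
$t_1+\eta=\lambda(t_1+2\eta)+(1-\lambda)t_0$ with $0<\lambda<1$. If $L$ were
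log-concave, we would have $F(t_1+\eta)\ge c\eps^\lambda$. This is false for
small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}(c)]
The upper bound is part~(a). For the lower bound fix $\theta\in(0,1/\mu_*)$, a
vertex $w$ with $\mu(w)=\mu_*$, and $z\in A\setminus\{w\}$. Consider the
history that repeats $z$ exactly $m=\lfloor\theta/\eps\rfloor$ times. Its limit
has the law of $L_m(z)$. It is enough to show that this law is not log-concave
for small $\eps$.

Otherwise the variable $\Xi$ of Lemma~\ref{lem:noise} is log-concave. Choose a
linear form $\ell$ whose only maximum on $A$ is at $w$, scaled so that
$\ell(w-z)=1$. Put $\ell_v=\ell(v-z)$, so $\ell_v<1$ for $v\ne w$. As
$s\uparrow\theta$,
\begin{equation}\label{eq:blowup}
 \E e^{s\ell(\Xi)}=\prod_v(\theta-s\ell_v)^{-\mu(v)s\ell_v}
 \sim C(\theta-s)^{-\mu_*\theta}.
\end{equation}
Let $f$ be the log-concave density of $\ell(\Xi)$. The function
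$e^{\theta u}f(u)$ is log-concave, and its integral over $(0,\infty)$ is
infinite by~\eqref{eq:blowup}. So it is nondecreasing, and it is bounded below
by a positive constant on a half-line. This gives
$\E e^{s\ell(\Xi)}\ge c/(\theta-s)$, which contradicts~\eqref{eq:blowup}
because $\mu_*\theta<1$.
\end{proof}

\subsection{Modes at crossings}\label{sec:cross}

Let $\eps$ be small. We cut the chain at the time $N=\lceil\eps^{-1/10}\rceil$.
Before $N$ contractions are rare, and after $N$ they are small. Put $W=W_N$
and $U=U_N$. For a finite measure $\rho$ on $\R^d$ of mass $|\rho|$, let
$P\rho$ be the density of the measure $\int\Prob(Wr+U\in\cdot\,)\,\rho(dr)$.
The following bounds are proved in Appendix~\ref{app:fourier}.

\begin{lemma}[smoothing]\label{lem:smooth}
Fix $j\ge0$, $p\ge1$, and $\delta>0$. For all small $\eps$ the following hold,
with $C$ independent of $\rho$.
\begin{enumerate}[(a)]
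\item We have $\|\nabla^jP\rho\|_\infty\le C|\rho|\,\eps^{-d-j}$.
\item If $\rho$ is the image of $\phi(s)\,ds$ under $s\mapsto x+se$, where
$|e|=1$ and $\phi\in C_c^2(\R)$, then
$\|\nabla^jP\rho\|_\infty\le C(\|\phi\|_1+\|\phi''\|_1)\,\eps^{1-d-j}$.
\item If $\rho$ is supported in $K$ and $x$ is at distance at least $\delta$
from its support, then $P\rho(x)\le C|\rho|\,\eps^p$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We first treat the points of $A$. At a crossing we rescale the density, find
the limit of the part with one early contraction, and show that the rest
vanishes. Then we locate a maximum of the limit.

Let $R_1$ have law $q$, and let $\rho$ be the law of $R_N$. By
Lemma~\ref{lem:chain} and~\eqref{eq:affine}, $g_{a,q}=P\rho$. Write
$\rho=\rho_0+\rho_1+\rho_2+\rho_3$ according to whether the number of
contraction times before $N$ is zero, one, two, or at least three. Then
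$\rho_0$ is supported in $A$, and $|\rho_i|\le(\eps N)^i$.

\emph{The points of $A$.} Let $z\in A$. We may take $\delta$ smaller than all
distances between points of $A$. On the sphere $|x-z|=\delta$,
Lemma~\ref{lem:smooth}(a) and~(c) give
$g_{a,q}(x)\le C\eps+C\eps N\eps^{-d}=o(\eps^{-d})$. On the other hand
$\rho_0(\{z\})\ge q(z)/2$. By Lemma~\ref{lem:noise} with $\theta=0$, a ball of
radius $C\eps$ about $z_\eps$ has probability at least $c$. So
$g_{a,q}\ge c\eps^{-d}$ somewhere in that ball. Hence the maximum over
$|x-z|\le\delta$ is attained in the interior.

\emph{The ridges through a crossing.} Let $z$ be a crossing, so $d\ge2$. For a
function $f$ put
\[
 f^\sharp(x)=\eps^{d-2}f(z_\eps+\eps x).
\]
Choose a smooth function $\chi$ with values in $[0,1]$ that equals one near
$z$. We take its support so small that it misses $A$ and all segments between
points of $A$ that do not contain $z$.

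Apart from atoms on $A$, the measure $\rho_1$ is a sum over ordered pairs
$v\ne w$ in $A$. The term for $(v,w)$ is the image under
$b\mapsto(1-b)v+bw$ of
\[
 \eps\,q(v)\mu(w)\,a^{N-2}\sum_{k=1}^{N-1}k(1-b)^{k-1}\,db .
\]
Here $a^{N-2}\to1$, and the sum converges to $b^{-2}$ with all derivatives,
locally uniformly on $(0,1)$. Take one unit vector $e$ for each line through
$z$ that carries a segment containing $z$. There are at least two such lines.
Then $\chi\rho_1$ is $\eps$ times the sum over $e$ of the images of measures
$\phi_{e,\eps}(s)\,ds$ under $s\mapsto z+se$. The functions $\phi_{e,\eps}$
have supports in a fixed compact set and converge in $C^2$ to limits $\phi_e$
with $\phi_e(0)>0$.

Put $\Xi_\eps=(Wz+U-z_\eps)/\eps$. For a test function $\psi$, a change of
variables gives
\[
 \int\psi\,\bigl(P(\chi\rho_1)\bigr)^\sharp
 =\sum_e\E\int\phi_{e,\eps}(\eps s)\,\psi(\Xi_\eps+Wse)\,ds .
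\]
By Lemma~\ref{lem:noise} with $\theta=0$, the pair $(\Xi_\eps,W)$ converges in
law to $(\Xi,1)$. The inner integral is bounded on $\{W\ge1/2\}$. It is
$O(1/\eps)$ on the complement, which is negligible by~\eqref{eq:W}. So the sum
converges to $\int\psi F$, where
\[
 F=\sum_e\phi_e(0)\,G_e .
\]
Here $G_e(x)$ is the density of the projection of $\Xi$ on $e^\perp$,
evaluated at the projection of $x$. By Lemma~\ref{lem:smooth}(b), each
derivative of $(P(\chi\rho_1))^\sharp$ is bounded uniformly in $\eps$. Hence
the convergence to $F$ holds in $C^2$ on compact sets.

\emph{The remainder.} Put $\rho'=\rho-\chi\rho_1$. We claim that
$(P\rho')^\sharp=O(\eps^{1/2})$ on compact sets. The measure
$\rho_0+(1-\chi)\rho_1$ vanishes near $z$, so Lemma~\ref{lem:smooth}(c) applies
to it. By Lemma~\ref{lem:smooth}(a), $\rho_3$ contributes
$O((\eps N)^3\eps^{-2})=O(\eps N^3)$.

For $\rho_2$, condition on the two contraction times $k<l$ and on the points
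$v_0=R_1$, $v_1=\xi_k$, and $v_2=\xi_l$. Then
\[
 R_N=v_0+w_1(v_1-v_0)+w_2(v_2-v_0),\qquad w_1=B_k(1-B_l),\quad w_2=B_l .
\]
The density of $(w_1,w_2)$ is $kl(1-B_k)^{k-1}(1-B_l)^{l-2}\le N^2$. If the
three points are equal, then $R_N\in A$ and Lemma~\ref{lem:smooth}(c) applies.
Otherwise $v_i\ne v_0$ for some $i$. Fixing the other weight, we bound the law
of $R_N$ by $CN^2$ times an average of measures as in
Lemma~\ref{lem:smooth}(b), with a fixed $\phi$. There are at most $N^2$ pairs
of times, each of probability at most $\eps^2$. So the contribution is
$O(\eps^{d-2}\eps^2N^4\eps^{1-d})=O(\eps N^4)$. This proves the claim.

By Lemma~\ref{lem:smooth}(a), every derivative of $(P\rho')^\sharp$ is
$O(\eps^{-2})$. On a ball, the interpolation inequality
\[
 \|f\|_{C^2}\le C\|f\|_\infty^{5/6}\|\nabla^{12}f\|_\infty^{1/6}+C\|f\|_\infty
\]
gives $\|(P\rho')^\sharp\|_{C^2}=O(\eps^{1/12})$. Therefore
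\begin{equation}\label{eq:local}
 g_{a,q}^\sharp\longrightarrow F\quad\text{in $C^2$ on compact sets.}
\end{equation}

\emph{The maximum.} A stable law of index one has a continuous density that is
positive on all of $\R$ and vanishes at infinity~\cite{zol}. The vectors $v-z$
span $\R^d$, so the projections of some $d-1$ of them form a basis of
$e^\perp$. Thus the projection of $\Xi$ is an independent sum in which one term
has a positive continuous density that vanishes at infinity. Hence $G_e$ is
positive and continuous, and $G_e(x)\to0$ as the distance from $x$ to the line
$\R e$ tends to infinity.

Put $M_*=\max_e\max_x\phi_e(0)G_e(x)$. A distant point is far from all but at
most one of the lines $\R e$, so $\limsup_{|x|\to\infty}F(x)\le M_*$. At a point
where one term of $F$ equals $M_*$, another term is positive, so $F>M_*$. Hence
there is a ball in which $F$ takes a value larger than all its values on the
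boundary. By~\eqref{eq:local} the same holds for $g_{a,q}^\sharp$ when $\eps$
is small. So $g_{a,q}$ has a local maximum within $O(\eps)$ of $z_\eps$, and
$z_\eps\to z$.

\emph{The walk on $\Z^d$.} For $d\ge2$ the origin is a crossing, its lines are
the $d$ axes, and $z_\eps=0$. The coordinates $Y_{e_i}-Y_{-e_i}$ of $\Xi$ are
independent symmetric Cauchy variables with a common scale $\tau$. With a
uniform first step,
\[
 F(x)=C\sum_{j=1}^d\prod_{i\ne j}\bigl(1+x_i^2/\tau^2\bigr)^{-1}.
\]
Its Hessian at the origin is $-2C(d-1)\tau^{-2}$ times the identity.
By~\eqref{eq:local} the Hessian of $g_{a,q}$ at the origin is negative
definite for small $\eps$. Its gradient there is zero because $g_{a,q}$ is
even.
\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{The exact count.}
For the walk on $\Z^d$ with $d\ge2$ and a uniform first step, are there
exactly $2d+1$ modes when $a$ is near one? Can there be more for some $a$? We
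have only the lower bound.

\paragraph{The origin.}
For the same walk, is the origin a local maximum for every $a\in(1/2,1)$?
Theorems~\ref{thm:one} and~\ref{thm:many} show that it is one near both ends of
the range. A positive answer would mean that the outer modes do not branch off
the central one, as they do on the line.

\paragraph{One given step.}
Does $h_{a,v}$ have a single local maximum for every $a$ and every step law?
Theorem~\ref{thm:one} answers this near $a=1/2$. Log-concavity cannot answer it
for all $a$, by Theorem~\ref{thm:lc}(b).

\appendix
\section{Fourier estimates}\label{app:fourier}

Lemmas~\ref{lem:density} and~\ref{lem:smooth} both come from one bound on the
characteristic function of $U_m$. Let $\hat\mu$ be the characteristic function
of $\mu$, let $\mathcal G$ be the $\sigma$-field of all the $I_k$ and $B_k$,
and put
\[
 Z_k=I_kB_kW_{k+1},\qquad \Phi_m(t)=\prod_{k\ge m}|\hat\mu(Z_kt)| .
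\]

\begin{lemma}[the product bound]\label{lem:product}
We have $|\E[e^{it\cdot U_m}\mid\mathcal G]|\le\Phi_m(t)$. For every $n\ge m$
and every $p$,
\begin{equation}\label{eq:product}
 \E\Phi_m(t)\le\exp\Bigl(-c\eps\sum_{k\ge n}\min\{1,|t|^2k^{-2a}\}\Bigr)
 +C_p\,n^{-p}.
\end{equation}
\end{lemma}

\begin{proof}
Since $U_k=L_k(0)$, one step of the chain gives $U_k=Z_k\xi_k+U_{k+1}$. Given
$\mathcal G$, the variables $\xi_m,\dots,\xi_{n-1},U_n$ are independent and the
$Z_k$ are constants. Letting $n\to\infty$ gives the first claim.

For $s\in\R^d$ there are $v\ne w$ in $A$ such that $\lambda=s\cdot(v-w)$
satisfies $|\lambda|\ge c|s|$. Then
\[
 1-|\hat\mu(bs)|\ge\tfrac12\bigl(1-|\hat\mu(bs)|^2\bigr)
 \ge\mu(v)\mu(w)(1-\cos\lambda b).
\]
The density of $B_k$ is at least $k/3$ on $[0,1/k]$. Integrating over this
interval gives
\[
 \E\bigl[1-|\hat\mu(B_ks)|\bigr]\ge c\min\{1,|s|^2k^{-2}\}.
\]
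Let $\mathcal F_k$ be generated by the $I_l,B_l$ with $l>k$. The event
$\Omega_k=\{W_{k+1}\ge\kappa_{k+1}/2\}$ belongs to $\mathcal F_k$, and on it
$W_{k+1}\ge k^\eps/2$. So on $\Omega_k$,
\[
 \E\bigl[|\hat\mu(Z_kt)|\bigm|\mathcal F_k\bigr]\le1-\eta_k,\qquad
 \eta_k=c\eps\min\{1,|t|^2k^{-2a}\}.
\]
Put $\psi_k=|\hat\mu(Z_kt)|$ on $\Omega_k$ and $\psi_k=1-\eta_k$ off it. Then
$\E[\psi_k\mid\mathcal F_k]\le1-\eta_k$, and $\psi_l$ is
$\mathcal F_k$-measurable for $l>k$. Integrating out the indices
$n,n+1,\dots$ in turn gives
$\E\prod_{k\ge n}\psi_k\le\exp(-\sum_{k\ge n}\eta_k)$. On
$\bigcap_{k\ge n}\Omega_k$ we have $\Phi_m(t)\le\prod_{k\ge n}\psi_k$, and
\eqref{eq:W} bounds the probability of the complement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:density}]
By Lemma~\ref{lem:chain} and~\eqref{eq:affine},
$|\E e^{it\cdot L}|\le\E\Phi_m(t)$. Take $t=s/\sigma$ and
$n=\lceil|s|^{1/a}\rceil\ge m$ in~\eqref{eq:product}. Since $\sigma\ge1$, we
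have $|t|^2k^{-2a}\le1$ for $k\ge n$. So the sum is at least
$|s|^2n^{1-2a}\ge|s|^{1/a}/2\ge|s|/2$. This gives the bound, and Fourier
inversion gives the density.

For the support, fix $x\in\R^d$ and $\delta>0$. The origin is interior to $K$,
so $x/\kappa_n\in K$ for large $n$. If $n\ge m+|A|$, the support of $R_n$ is
all of $K$. Indeed, the chain can contract toward each point of $A$ in turn,
the first time by a fraction close to one and afterward by any fractions. So
$|\kappa_nR_n-x|<\delta$ with positive probability. By~\eqref{eq:moments}, for
large $n$ the conditional probability of $|L_n(R_n)-\kappa_nR_n|<\delta$ is at
least $1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
For $|t|\ge1/\eps$ take $n=\lceil|t|/2\rceil\ge N$ in~\eqref{eq:product}. The
terms with $k\le|t|$ equal one, so the sum is at least $|t|/2-1$. Hence for all
$t$ and every $p$,
\begin{equation}\label{eq:decay}
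 \E\Phi_N(t)\le C_p(1+\eps|t|)^{-p}.
\end{equation}
Since $W$ is $\mathcal G$-measurable, the Fourier transform of $P\rho$ has
modulus at most $\E[|\hat\rho(Wt)|\,\Phi_N(t)]$. Part~(a) follows from
$|\hat\rho|\le|\rho|$ and Fourier inversion.

For part~(b) put $\|\phi\|=\|\phi\|_1+\|\phi''\|_1$. Then
$|\hat\rho(Wt)|\le\|\phi\|/(1+W^2(t\cdot e)^2)$. The event $\{W\ge1/2\}$
contributes at most
\[
 C\|\phi\|\int_{\R^d}\frac{|t|^j(1+\eps|t|)^{-p}}{1+(t\cdot e)^2}\,dt
 \le C\|\phi\|\,\eps^{1-d-j}
\]
when $p$ is large. On the complement we use $\Phi_N\le1$ and the
Cauchy--Schwarz inequality,
\[
 \E[\Phi_N(t);W<1/2]\le\Prob(W<1/2)^{1/2}\bigl(\E\Phi_N(t)\bigr)^{1/2}.
\]
By~\eqref{eq:W} and~\eqref{eq:decay}, this contributes less than $\|\phi\|$
times any power of $\eps$.

For part~(c) we may assume $|\rho|=1$. We have $\kappa_N\to1$. So
by~\eqref{eq:moments}, the probability that $|Wr+U-r|\ge\delta/2$ is smaller
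than any power of $\eps$, uniformly in $r\in K$. The same is then true of the
integral of $P\rho$ over the ball of radius $\delta/2$ about $x$. By part~(a),
$P\rho$ has Lipschitz constant at most $C\eps^{-d-1}$. If $P\rho(x)=h$, that
integral is therefore at least $c\,h\min\{\delta,h\eps^{d+1}\}^d$. Hence $h$ is
smaller than any power of $\eps$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{st}
G.~M.~Sch\"utz and S.~Trimper, \emph{Elephants can always remember: exact
long-range memory effects in a non-Markovian random walk}, Phys.\ Rev.\ E
\textbf{70} (2004), 045101(R).

\bibitem{bl}
B.~Bercu and L.~Laulin, \emph{On the multi-dimensional elephant random walk},
J.~Stat.\ Phys.\ \textbf{175} (2019), 1146--1163.

\bibitem{bertoin}
J.~Bertoin, \emph{Universality of noise reinforced Brownian motions}, in: In
and Out of Equilibrium 3, Progr.\ Probab.\ \textbf{77}, Birkh\"auser, 2021,
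147--161.

\bibitem{df}
Z.~Drezner and N.~Farnum, \emph{A generalized binomial distribution},
Comm.\ Statist.\ Theory Methods \textbf{22} (1993), 3051--3063.

\bibitem{glr}
H.~Gu\'erin, L.~Laulin and K.~Raschel, \emph{A fixed-point equation approach
for the superdiffusive elephant random walk}, Ann.\ Inst.\ Henri Poincar\'e
Probab.\ Stat.\ \textbf{62} (2026), 973--1005.

\bibitem{glrs}
H.~Gu\'erin, L.~Laulin, K.~Raschel and T.~Simon, \emph{On the limit law of the
superdiffusive elephant random walk}, Electron.\ J.\ Probab.\ \textbf{30}
(2025), paper no.~102.

\bibitem{tv}
H.~Trinas and G.~Valle, \emph{A superdiffusive local limit theorem for the
elephant random walk and the breakdown of log-concavity}, preprint, 2026,
arXiv:2609.14753.

\bibitem{pem}
A.~Pemmasani, \emph{The bias interval of the elephant random walk}, preprint,
2026, arXiv:2611.14576.

\bibitem{qin}
S.~Qin, \emph{Recurrence and transience of multidimensional elephant random
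walks}, Ann.\ Probab.\ \textbf{53} (2025), 1049--1078.

\bibitem{janson}
S.~Janson, \emph{Functional limit theorems for multitype branching processes
and generalized P\'olya urns}, Stochastic Process.\ Appl.\ \textbf{110}
(2004), 177--245.

\bibitem{cps}
B.~Chauvin, N.~Pouyanne and R.~Sahnoun, \emph{Limit distributions for large
P\'olya urns}, Ann.\ Appl.\ Probab.\ \textbf{21} (2011), 1--32.

\bibitem{cmp}
B.~Chauvin, C.~Mailler and N.~Pouyanne, \emph{Smoothing equations for large
P\'olya urns}, J.~Theoret.\ Probab.\ \textbf{28} (2015), 923--957.

\bibitem{bm}
D.~Blackwell and J.~B.~MacQueen, \emph{Ferguson distributions via P\'olya urn
schemes}, Ann.\ Statist.\ \textbf{1} (1973), 353--355.

\bibitem{ft}
P.~D.~Feigin and R.~L.~Tweedie, \emph{Linear functionals and Markov chains
associated with Dirichlet processes}, Math.\ Proc.\ Cambridge Philos.\ Soc.\
\textbf{105} (1989), 579--585.

\bibitem{seth}
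J.~Sethuraman, \emph{A constructive definition of Dirichlet priors},
Statist.\ Sinica \textbf{4} (1994), 639--650.

\bibitem{bb}
E.~Baur and J.~Bertoin, \emph{The fragmentation process of an infinite
recursive tree and Ornstein--Uhlenbeck type processes}, Electron.\ J.\
Probab.\ \textbf{20} (2015), paper no.~98.

\bibitem{cfm}
D.~Cordero-Erausquin, M.~Fradelizi and B.~Maurey, \emph{The (B) conjecture for
the Gaussian measure of dilates of symmetric convex sets and related
problems}, J.~Funct.\ Anal.\ \textbf{214} (2004), 410--427.

\bibitem{aeh}
C.~Am\'endola, A.~Engstr\"om and C.~Haase, \emph{Maximum number of modes of
Gaussian mixtures}, Inf.\ Inference \textbf{9} (2020), 587--600.

\bibitem{prekopa}
A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci.\
Math.\ (Szeged) \textbf{34} (1973), 335--343.

\bibitem{borell}
C.~Borell, \emph{Convex set functions in $d$-space}, Period.\ Math.\ Hungar.\
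\textbf{6} (1975), 111--136.

\bibitem{dj}
S.~Dharmadhikari and K.~Joag-dev, \emph{Unimodality, Convexity, and
Applications}, Academic Press, Boston, 1988.

\bibitem{hh}
P.~Hall and C.~C.~Heyde, \emph{Martingale Limit Theory and Its Application},
Academic Press, New York, 1980.

\bibitem{zol}
V.~M.~Zolotarev, \emph{One-dimensional Stable Distributions}, American
Mathematical Society, Providence, RI, 1986.

\end{thebibliography}
\end{document}
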